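\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\df}{\operatorname{df}}
\newcommand{\rep}{\operatorname{rep}}

\title{Planar Edge Coloring in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple planar graph with $n$ vertices and maximum degree $\Delta$. Its edges can always be colored with $\Delta+1$ colors, and $\Delta$ colors suffice if $\Delta\ge7$. We present a deterministic algorithm that attains both bounds in $O(n)$ time on the word RAM. An optimal coloring in linear time was known for $\Delta\ge9$ [Cole and Kowalik, Algorithmica 2008]. For $\Delta=8$ the best running time was $O(n\log n)$, and for $\Delta=7$ we know of no earlier subquadratic algorithm. We adapt the encoding that Kammer and Meintrup [ISAAC 2023] use for minor operations, so that all Kempe chains of two given colors are computed in $O(n/\log n)$ time. We then prove that a constant fraction of the edges can be removed and later colored within $O(\log n)$ such computations. As an application, we compute optimal edge colorings for $\Delta\in\{7,8\}$ in linear time on every fixed surface.
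\end{abstract}

\section{Introduction}

An edge coloring assigns colors to the edges of a graph so that edges with a common end receive different colors. It is the basic model for scheduling tasks that each occupy two resources. A simple graph of maximum degree $\Delta$ needs at least $\Delta$ colors, and Vizing~\cite{V64} proved that $\Delta+1$ suffice. For planar graphs $\Delta$ colors suffice when $\Delta\ge7$. This was shown by Vizing~\cite{V65} for $\Delta\ge8$, and by Sanders and Zhao~\cite{SZ01} and Zhang~\cite{Z00} for $\Delta=7$. The statement is false for $2\le\Delta\le5$, and the case $\Delta=6$ is a conjecture of Vizing. We consider the problem of finding the colorings promised by these theorems in linear time.

\textbf{Related Work.}
Chrobak and Yung~\cite{CY89} color planar graphs with $\Delta$ colors in $O(n)$ time if $\Delta\ge19$. Chrobak and Nishizeki~\cite{CN90} handle $\Delta\ge9$ in $O(n\log n)$ time by treating many uncolored edges together. Cole and Kowalik~\cite{CK08} achieve linear time with $\max\{\Delta,9\}$ colors, and with $\Delta+2$ colors for $\Delta\in\{4,5,6\}$. J\k{e}drzejczak and Kowalik~\cite{JK25} solve the case $\Delta=8$ in $O(n\log n)$ time, also for graphs of bounded genus. For $\Delta=7$ the existence proofs color one edge at a time, and each edge may require a linear amount of recoloring. These proofs have been extended to the torus and the Klein bottle~\cite{SZ03,CLMZ23}, but we are not aware of a subquadratic algorithm. With $\Delta+1$ colors, graphs of bounded degree can be colored in $O(n\log n)$ time deterministically~\cite{GNKLT85} and in $O(n)$ time with randomization~\cite{BD25,ABBCSZ25}. Thus linear time was open for $\Delta$ colors with $\Delta\in\{7,8\}$, and deterministic linear time was open for $\Delta+1$ colors with $\Delta\in\{4,5,6\}$.

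The work closest in method concerns vertex coloring. Inoue et al.~\cite{I26a} four-color planar graphs in $O(n\log n)$ time by removing linearly many D-reducible configurations and restoring them with joint Kempe changes. They recently reached $O(n)$ time by means of a data structure for the word RAM~\cite{I26b}. We follow the same plan, and our notion of reducibility is modeled on D-reducibility. We claim no priority for the idea of removing the logarithmic factor with such a data structure. Our proofs use no result of these two papers.

Our encoding follows Kammer and Meintrup~\cite{KM23}, who build on Blelloch and Farzan~\cite{BF10} and Holm et al.~\cite{H17}. They divide a planar graph twice and store each of the smallest pieces as an index into a table. A piece is modified by exchanging its index, and conventional data structures are needed only for the few boundary vertices.

\textbf{Our result.}
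We settle all the open cases listed above with one deterministic linear-time algorithm. The main new ingredient is a structural theorem: already with seven colors, a constant fraction of the edges is reducible, in a sense that tolerates arbitrary recoloring elsewhere in the graph. The proof needs no computer. The constants in the running time are large, and for $\Delta\le6$ we do not decide whether $\Delta$ colors suffice.

Section~\ref{sec:overview} outlines the algorithm and Section~\ref{sec:pre} collects known tools. Sections~\ref{sec:table} and~\ref{sec:enc} describe the encoding. Reducible edges are introduced in Section~\ref{sec:red} and counted in Section~\ref{sec:count}. Section~\ref{sec:alg} combines these parts, and Section~\ref{sec:surf} extends them to other surfaces.

\section{Edge coloring with simultaneous flips}\label{sec:overview}

We begin with an informal description. By the result of Cole and Kowalik we may assume that the number $k$ of colors is a constant. The edges of two colors form paths and cycles, called \emph{chains}. A \emph{flip} exchanges the two colors on one chain.

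The classical proofs find an edge $e$ such that any coloring of $G-e$ can be extended to $e$ after a few flips. A flip may cost $\Theta(n)$ time, so we want to serve many edges at once. The flips made for one edge can then reroute the chains of another. We therefore regard the coloring of $e$ as a game. We see only a window of constant size around $e$. We name two colors, an adversary tells us how their chains are connected outside the window, and we choose which of them to flip. If we can win from every starting position, then $e$ is \emph{reducible}.

We show that linearly many edges are reducible. The algorithm removes linearly many of them, colors the rest recursively, and then plays all games together. A constant number of rounds wins a constant fraction of the remaining games, so there are $O(\log n)$ rounds.

A round must therefore take only $O(n/\log n)$ time, plus constant time per remaining game. For this we divide $G$ into \emph{mini graphs} of size $O(\log^2n)$, and these into \emph{micro graphs} of size $O(\log n)$. A colored micro graph fits into one word and is processed by one table lookup. Only $O(n/\log n)$ vertices are shared by mini graphs, and we treat them one by one. The $O(n/\sqrt{\log n})$ vertices shared by micro graphs are too many for that. Inside a mini graph, however, their names have $O(\log\log n)$ bits, so many of them can be processed in one word operation.

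\newcommand{\maintext}{Let $G$ be a simple planar graph with $n$ vertices and maximum degree $\Delta$. There is a deterministic algorithm that colors the edges of $G$ in $O(n)$ time, using $\Delta$ colors if $\Delta\ge7$ and at most $\Delta+1$ colors otherwise.}
\begin{theorem}\label{thm:main}
\maintext
\end{theorem}

\section{Preliminaries}\label{sec:pre}

We use the word RAM with words of $\Omega(\log n)$ bits. Graphs are simple, and isolated vertices are discarded. We write $n$ and $m$ for the numbers of vertices and edges of the current graph $G$, and put $\lambda=\lfloor\log_2m\rfloor$. The degree of $v$ is $d(v)$. A \emph{$j$-vertex} or \emph{$j$-neighbor} is a vertex or neighbor of degree $j$.

\textbf{Colorings.}
We fix a number $k\le9$ of colors and assume, unless stated otherwise, that all degrees are at most $k$. Colorings are proper, but may leave edges uncolored. A color is \emph{missing} at a vertex if no incident edge has it. The \emph{deficiency} of $v$ is $\df(v)=k-d(v)$. An \emph{$\alpha\beta$-chain} is a component of the spanning subgraph formed by the edges of colors $\alpha$ and $\beta$. It may be a single vertex.

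\textbf{Graph divisions.}
A \emph{division} partitions the edges of a graph into subgraphs called \emph{pieces}. A \emph{boundary vertex} is a vertex that lies in several pieces. We use the following form of~\cite[Theorem~1]{KMS13}. It is obtained by triangulating the graph, dividing it, discarding the added edges, and keeping each remaining edge in only one piece.

\begin{lemma}[\cite{KMS13}]\label{lem:div}
Given a planar graph with $n$ vertices and a number $r$ larger than some constant, we can compute in $O(n)$ time a division into $O(1+n/r)$ pieces, each with at most $r$ vertices and $O(\sqrt r)$ boundary vertices.
\end{lemma}

\textbf{Packed computation.}
A string over a fixed alphabet is \emph{packed} if it is stored with $\Theta(\lambda)$ symbols per word. The next lemma is the speed-up of Hopcroft, Paul and Valiant~\cite{HPV75}.

\begin{lemma}\label{lem:tm}
Fix a multitape Turing machine. After $o(m)$ preprocessing time, $t$ of its steps on packed tapes can be simulated in $O(1+t/\lambda)$ time.
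\end{lemma}
\begin{proof}
The control state and the symbols within distance $q$ of the heads determine the next $q$ steps. If $q$ is a small enough constant fraction of $\lambda$, there are $O(\sqrt m)$ such situations. We tabulate their outcomes and simulate $q$ steps per lookup.
\end{proof}

We apply it to a standard connectivity algorithm~\cite{HCS79}. Connected components were computed on packed words in a similar way in~\cite{BBMM}.

\begin{lemma}\label{lem:cc}
Given a graph on $\{1,\dots,N\}$ as a list of $O(N)$ edges, a multitape Turing machine can choose one representative node per component and list the representative of every node in $O(N\log^4N)$ steps. Given flags on some nodes, it can flag all nodes of their components within the same bound.
\end{lemma}
\begin{proof}
Merge sort handles $O(N)$ records of $O(\log N)$ bits in $O(N\log^2N)$ steps. With $O(1)$ sorts and scans we can replace every entry of a list by its image under a function given as another list.

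Initially each node is its own label. In one stage we rewrite the edges in terms of labels and discard loops. Every label with an incident edge then points to its smallest neighbor. Following two pointers never increases a label, so all pointer cycles have length two. The smaller label on each cycle becomes a root. With $O(\log N)$ steps of pointer doubling we replace each label by its root. A stage at least halves the number of labels with an incident edge, so $O(\log^2N)$ sorts suffice in total. Flags are spread by sorting the nodes by representative.
\end{proof}

\section{Table lookup for small colored graphs}\label{sec:table}

Let $\ell=\lfloor\varepsilon\lambda\rfloor$ for a constant $\varepsilon>0$ chosen below. In this section we consider colored planar graphs with at most $\ell$ vertices, of which $O(\sqrt\ell)$ are \emph{marked}.

Adjacency lists would take $\Theta(\ell\log\ell)$ bits, which is too much for a table index. We use Tur\'an's encoding~\cite{T84} instead. For each component we take a plane embedding and walk around a spanning tree. We write a parenthesis for each side of a tree edge and a bracket for each end of a non-tree edge. Both systems are properly nested, so the string determines the component. We join these strings with separators, and number the vertices and edges by first occurrence. Finally we append one bit per vertex for the marks and four bits per edge for the colors.

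We call the result the \emph{code} of the graph. It is computed, together with the numbering, in linear time. It has at most $c\ell$ bits for a constant $c$, and we choose $\varepsilon$ so that $(c+2)\ell\le\lambda/2$. The color of an edge can be read or written directly in the code. For colors $\alpha,\beta$ we need three more operations.

\begin{itemize}
\item \textbf{Locate.} Given a vertex, return the first marked vertex of its $\alpha\beta$-chain, as a rank among the marked vertices. If there is none, report this and return the first vertex of the chain.
\item \textbf{Summarize.} Return the results of Locate for all marked vertices as a packed string.
\item \textbf{Batch flip.} Given one bit mask over all vertices and one over the marked vertices, flip every $\alpha\beta$-chain that contains a vertex selected by either mask. Return the new code.
\end{itemize}

\begin{lemma}\label{lem:table}
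After $o(m)$ preprocessing time, each of these operations takes $O(1)$ time.
\end{lemma}
\begin{proof}
There are $2^{\lambda/2}\lambda^{O(1)}$ inputs, and each answer is computed in $\lambda^{O(1)}$ time. A summary has $O(\sqrt\ell\log\ell)$ bits, so every answer fits into $O(1)$ words.
\end{proof}

\section{Encoding of colored planar graphs}\label{sec:enc}

Let $G$ be a colored planar graph, where $m$ exceeds a suitable constant. We apply Lemma~\ref{lem:div} with $r=\lambda^2$. The pieces $P_1,P_2,\dots$ are the \emph{mini graphs}, and their boundary vertices are called \emph{global}. We use only the following property.
\begin{itemize}
\item[(D)] There are $O(m/\lambda^2)$ mini graphs, each planar with at most $\lambda^2$ vertices, and there are $O(m/\lambda)$ pairs $(v,i)$ such that $v$ is a global vertex of $P_i$.
\end{itemize}

We divide each $P_i$ again, with $r=\ell$, into $O(\lambda)$ \emph{micro graphs}. In each of them we mark the vertices shared with another micro graph of $P_i$, and we store its code. A \emph{slot} of $P_i$ is a pair of a micro graph of $P_i$ and one of its marked vertices. We number the $O(\lambda^{3/2})$ slots of $P_i$, one micro graph after the other. A static packed string lists, for each slot, the first slot of the same vertex. Ordinary arrays translate between the vertices and edges of $G$, their numbers in the micro graphs, and the slots.

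Besides reading and writing colors, the encoding has the following operations. The last two refer to the latest call of Prepare, and require that no color has changed since then.
\begin{itemize}
\item \textbf{Prepare$(\alpha,\beta)$.} Choose one \emph{leader} vertex in each $\alpha\beta$-chain of $G$.
\item \textbf{Find$(v)$.} Return the leader of the chain that contains $v$.
\item \textbf{Flip$(X)$.} Given a set $X$ of leaders, flip their chains.
\end{itemize}

\begin{theorem}\label{thm:enc}
The encoding can be constructed in $O(m)$ time. Reading a color, writing a color and Find take $O(1)$ time. Prepare takes $O(m/\log m)$ time, and Flip$(X)$ takes $O(m/\log m+|X|)$ time.
\end{theorem}
\begin{proof}
The construction time follows from Lemmas~\ref{lem:div}, \ref{lem:tm} and~\ref{lem:table}.

\emph{Chains of a mini graph.} Define a graph on the slots of $P_i$. Join each slot to the first slot of the same vertex, and to the slot that Locate returns for it. Two slots are connected in this graph exactly if their vertices lie on the same chain of $P_i$, since a chain passes between micro graphs only at marked vertices.

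Prepare concatenates the summaries of the micro graphs of $P_i$, with separators, in $O(\lambda)$ time. A Turing machine converts the ranks into slot numbers in one scan, adds the edges given by the static string, and applies Lemma~\ref{lem:cc}. It writes the representatives in fields of equal width. By Lemma~\ref{lem:tm} this takes $O(\lambda^{1/2}\log^4\lambda)=O(\lambda)$ time. The total over all mini graphs is $O(m/\lambda)$.

For a vertex $v$ of $P_i$ we now obtain a vertex $\rep_i(v)$ in constant time. Apply Locate to $v$ in a micro graph of $P_i$ that contains it. If this yields a slot, take the vertex of its representative slot. Otherwise the chain of $v$ in $P_i$ lies entirely in this micro graph, and we take the vertex returned. In both cases $\rep_i(v)$ lies on the chain of $v$ in $P_i$ and depends only on that chain.

\emph{Chains of $G$.} Prepare next builds the graph $H$ with an edge or loop $\{v,\rep_i(v)\}$ for every pair $(v,i)$ in (D). Two nodes of $H$ are connected exactly if they lie on the same chain of $G$. By a graph search we choose a leader in each component of $H$ and store it with every node. We use arrays indexed by $V(G)$ that are allocated once, and we clear only the entries of the previous call. Hence this takes $O(m/\lambda)$ time.

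Find$(v)$ computes $u=\rep_i(v)$ for some $P_i$ containing $v$. If $u$ is a node of $H$, it returns the stored leader. Otherwise the chain has no global vertex, and its leader is $u$.

\emph{Flips.} We collect the pairs $(v,i)$ in (D) whose leader is in $X$. For each $v\in X$ outside $H$ we add the pair $(v,i)$, where $P_i$ is its only mini graph. We must flip exactly the chains of the mini graphs that these pairs specify. For each pair we select $v$ in the vertex mask of a micro graph of $P_i$ containing it. If Locate yields a slot, we also flag that slot. In every mini graph we then spread the flags over the components of the slot graph, in $O(\lambda)$ time by Lemmas~\ref{lem:tm} and~\ref{lem:cc}. The flags of one micro graph are consecutive and give its second mask. One batch flip per micro graph completes the operation.
\end{proof}

\section{Reducible edges}\label{sec:red}

This section does not use planarity. For an edge $e=xy$ let $B(e)$ be the set of vertices at distance at most two from $\{x,y\}$. The \emph{window} $W(e)$ is the set of edges with an end in $B(e)$. Its size is bounded by a constant $\omega$. A \emph{state} of $e$ is a coloring of all edges of $W(e)\setminus\{e\}$. A state is \emph{extendible} if all of $W(e)$ can be colored without changing any edge that has an end outside $B(e)$.

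An \emph{$\alpha\beta$-linkage} of a state is a partition of its edges of colors $\alpha$ and $\beta$ into \emph{classes} with two properties:
\begin{itemize}
\item Edges with a common vertex are in the same class.
\item Each class has at most two \emph{ends}. An end is a vertex of $B(e)$ incident to exactly one edge of the class.
\end{itemize}
Flipping any set of classes gives a state again. If a state is part of a coloring of $G$, the $\alpha\beta$-chains of $G$ induce a linkage, because all edges at a vertex of $B(e)$ belong to the window.

Extendible states have \emph{level} $0$. A state without a smaller level has level $t\ge1$ if there are colors $\alpha,\beta$ such that every $\alpha\beta$-linkage has a set of classes whose flip gives a state of level less than $t$. We say that $\alpha,\beta$ \emph{witness} the level. A state without a level is \emph{bad}, and $e$ is \emph{reducible} if it has no bad state. Windows have constant size. Hence all levels are at most a constant $L$, and levels, witnesses and reducibility are computed in constant time per edge by exhaustive search.

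By definition, a bad state is not extendible, and for every two colors it has a linkage in which flipping any set of classes gives a bad state. We call such a linkage \emph{stable}.

\textbf{Notation.}
For the rest of the section let $xy$ be an irreducible edge, with its ends in either order, and let $\sigma$ be a bad state. Write $M(v)$ for the set of colors missing at $v\in B(xy)$. The sets $M(x)$ and $M(y)$ are disjoint and have sizes $\df(x)+1$ and $\df(y)+1$. Their colors are called \emph{free}, and all other colors are \emph{blocked}. The number of blocked colors is
\[ s=d(x)+d(y)-k-2\ge0. \]
Let $Z$ be the set of the $\df(x)+1$ neighbors $z$ of $y$ with $\sigma(yz)\in M(x)$. Put $h=1$ if $d(y)<k$, and $h=2$ if $d(y)=k$.

\textbf{Switches.}
Let $\alpha\in M(y)$ and $\beta\in M(x)$. In a stable $\alpha\beta$-linkage, $x$ and $y$ are the two ends of one class. Otherwise flipping the class at $x$ would make $\alpha$ missing at both. So if another vertex $w\in B(xy)$ misses exactly one of $\alpha,\beta$, its class has no edge at $x$ or $y$. We call the flip of this class an \emph{$\alpha\beta$-switch at $w$}. It gives a bad state in which $w$ misses the other color. It changes no edge at $x$ or $y$ and no edge of blocked color. In particular, it preserves $M(x)$, $M(y)$ and $Z$.

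For critical graphs, Lemma~\ref{lem:fan} below is Vizing's adjacency lemma~\cite{V65}. Lemma~\ref{lem:path} goes back to~\cite{Z00,SZ01} and to Kostochka and Stiebitz (see~\cite{SSTF12}), and Lemma~\ref{lem:tri} is due to Sanders and Zhao~\cite{SZ01}. We need these statements for bad states, so we give proofs.

\begin{lemma}\label{lem:fan}
The vertex $y$ has at least $\df(x)+1$ neighbors of degree $k$ other than $x$.
\end{lemma}
\begin{proof}
A \emph{fan} is a sequence $x=z_0,z_1,\dots,z_t$ of distinct neighbors of $y$ in which each color $\sigma(yz_i)$, $i\ge1$, is missing at an earlier vertex of the sequence. If $y$ and a vertex $z_i$ of a fan miss a common color, the state is extendible. Indeed, give $yz_i$ that color. If $i\ge1$, its old color is now missing at $y$ and at an earlier vertex, and we repeat.

Take a maximal fan. We claim that the sets $M(z_i)$ are disjoint. Suppose that $z_i$ is the first vertex missing some color $\beta$, and that a later vertex $z_j$ also misses $\beta$. Let $\alpha\in M(y)$. Each of $y,z_i,z_j$ is an end in a stable $\alpha\beta$-linkage. If $z_i$ and $y$ are ends of different classes, flip the class of $z_i$. Then $z_0,\dots,z_i$ is still a fan, as none of its edges to $y$ has color $\alpha$ or $\beta$. Otherwise flip the class of $z_j$. This changes no edge at $y$ or $z_i$, so $z_0,\dots,z_j$ is still a fan. In both cases $y$ and the last vertex of a fan miss $\alpha$, a contradiction.

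By maximality, every color missing at some $z_i$ appears on one of $yz_1,\dots,yz_t$. Thus $t\ge\df(x)+1+\sum_{i=1}^t\df(z_i)$, and at least $\df(x)+1$ terms of the sum are zero.
\end{proof}

\begin{lemma}\label{lem:steer}
Let $w\in B(xy)\setminus\{x,y\}$ miss at least $h$ free colors. Let $f$ be an edge at $w$ with a free color, and let $\beta\in M(x)$. Then switches at $w$ lead to a bad state in which $w$ misses $\beta$ and the color of $f$ is in $M(y)$.
\end{lemma}
\begin{proof}
After at most one switch, $w$ misses some $\alpha\in M(y)$.

Let $h=1$, so that $M(y)$ has a second color $\alpha'$. If $f$ has a color $\delta\in M(x)$, perform an $\alpha\delta$-switch, followed by an $\alpha'\delta$-switch unless $w$ already misses $\alpha'$. In every case $w$ now misses one color of $M(y)$ and $f$ has another. If $w$ does not miss $\beta$, switch the former color with $\beta$.

Let $h=2$, so that $M(y)=\{\alpha\}$. If $w$ does not miss $\beta$, perform an $\alpha\beta$-switch. Now $w$ misses $\beta$ and a second free color. After at most one switch involving that color, $w$ misses both $\alpha$ and $\beta$. The color $\delta$ of $f$ then lies in $M(x)\setminus\{\beta\}$, and an $\alpha\delta$-switch finishes the proof.
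\end{proof}

\begin{lemma}\label{lem:path}
A vertex $z\in Z$ misses no free color. If $zw$ is an edge of free color with $w\notin\{x,y\}$, then $w$ misses fewer than $h$ free colors.
\end{lemma}
\begin{proof}
Let $\beta=\sigma(yz)$. If $z$ misses a free color, then after at most one switch it misses some $\alpha\in M(y)$. We can recolor $yz$ with $\alpha$ and color $xy$ with $\beta$, a contradiction.

If $w$ misses $h$ free colors, apply Lemma~\ref{lem:steer} with $f=zw$. We can then exchange the colors of $yz$ and $zw$ and color $xy$ with $\beta$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:tri}
Let $z\ne x$ be a neighbor of $y$ with $\df(z)>s$. Then $y$ and $z$ have fewer than $s$ common neighbors other than $x$.
\end{lemma}
\begin{proof}
The vertex $z$ misses a free color, so $\sigma(yz)$ is blocked by Lemma~\ref{lem:path}. Hence $z$ misses at most $s-1$ blocked colors and at least two free ones.

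Suppose there are $s$ common neighbors $w\ne x$. For each of them draw an arc from the color $\sigma(yw)$ to the color $\sigma(zw)$. Every color has at most one incoming and one outgoing arc, and $\sigma(yz)$ has none. Say that $a$ arcs start at free colors. Among the $s-1$ blocked colors other than $\sigma(yz)$, exactly $a-1$ then have no outgoing arc. From each of the $a$ arcs, walk forward until a free color or a color without an outgoing arc is reached. Since in-degrees are at most one, these walks terminate at distinct colors. So one of them terminates at a free color.

This gives distinct common neighbors $w_1,\dots,w_t$ such that $\beta=\sigma(yw_1)$ lies in $M(x)$, the color $\sigma(zw_i)=\sigma(yw_{i+1})$ is blocked for $i<t$, and $\sigma(zw_t)$ is free. Apply Lemma~\ref{lem:steer} to $z$ with $f=zw_t$. Now $z$ misses $\beta$, the edge $zw_t$ has a color $\alpha\in M(y)$, and the other edges just named are unchanged. Exchange the colors of $yw_i$ and $zw_i$ for all $i$. This replaces $\beta$ by $\alpha$ at $y$, and $\alpha$ by $\beta$ at $z$, so the coloring is proper. We can color $xy$ with $\beta$, a contradiction.
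\end{proof}

We need one more restriction, for edges with a single blocked color. It concerns several paths from $y$ at once, in the spirit of the adjacency lemmas in~\cite{CLMZ23}. Call a vertex $t\notin\{x,y\}$ \emph{low} if it has a neighbor in $Z$ and $\df(t)>h$.

\begin{lemma}\label{lem:low}
Let $s=1$.
\begin{enumerate}
\item[(a)] Every low vertex has exactly one neighbor in $Z$. The deficiencies of the low vertices sum to at most $k-1$.
\item[(b)] If $h=1$ and a low vertex exists, then every $z\in Z$ has degree $k$ and has at most one neighbor of degree less than $k$ outside $\{x,y\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma$ be the blocked color. A low vertex $t$ misses at least $h$ free colors. By Lemma~\ref{lem:path}, every edge from $Z$ to $t$ has color $\gamma$. So there is exactly one such edge $zt$, and all colors missing at $t$ are free.

Let $\alpha\in M(y)$ and consider a stable $\alpha\gamma$-linkage. The vertex $y$ is an end of one class. Flipping any other class changes no edge at $y$. It also preserves $M(x)$, since $x$ has both colors. We claim:
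\begin{quote}
$(*)$ If a low vertex $t$ misses $\alpha$, then $t$ and $y$ are the ends of the same class.
\end{quote}
Otherwise flip the class of $t$. Then $zt$ has the free color $\alpha$, and $t$ still misses at least $h$ free colors. This contradicts Lemma~\ref{lem:path}. The same argument proves $(*)$ in every bad state with the same colors at $x$ and $y$.

(a) By $(*)$, no two low vertices miss the same color $\alpha\in M(y)$. Suppose that two low vertices miss the same $\beta\in M(x)$. Take one stable $\alpha\beta$-linkage and flip, simultaneously, the classes that have one of these two vertices as an end. These classes avoid $x$ and $y$. Afterwards both vertices miss $\alpha$, which is impossible. So the low vertices miss pairwise disjoint sets of free colors, and there are $k-1$ free colors.

(b) Let $t$ be low. It misses at least two free colors, and $|M(y)|\ge2$. After switches at $t$, it misses two colors of $M(y)$. Let $v\notin\{x,y\}$ be a vertex that lies in $Z$ or is joined to some $z\in Z$ by an edge of free color. Suppose that $d(v)<k$. Lemma~\ref{lem:path} gives $M(v)=\{\gamma\}$, so $v\ne t$. Choose $\alpha\in M(y)\cap M(t)$, with $\alpha\ne\sigma(zv)$ if $v\notin Z$. By $(*)$, in a stable $\alpha\gamma$-linkage $v$ is an end of a class other than that of $y$. Flipping this class preserves $Z$, the free colors and, if $v\notin Z$, the color of $zv$. Afterwards $v$ misses $\alpha$, contrary to Lemma~\ref{lem:path}. Hence all such $v$ have degree $k$. Each $z\in Z$ has only one edge of blocked color, and the claim follows.
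\end{proof}

We record the consequences of Lemmas~\ref{lem:fan} and~\ref{lem:path} that we use most often.

\begin{corollary}\label{cor:adj}
Every irreducible edge $xy$ has the following properties.
\begin{enumerate}
\item[(A1)] $d(x)+d(y)\ge k+2$.
\item[(A2)] At most $d(x)+d(y)-k-1$ neighbors of $y$ have degree less than $k$.
\item[(A3)] If $d(x)+d(y)=k+2$, then every neighbor $z\ne x$ of $y$ has degree $k$, and all neighbors of $z$ outside $\{x,y\}$ have deficiency less than $h$.
\end{enumerate}
Moreover, a vertex all of whose edges are irreducible has at least two $k$-neighbors.
\end{corollary}
\begin{proof}
(A1) says that $s\ge0$, and (A2) follows from Lemma~\ref{lem:fan}. In (A3) all colors are free, so Lemma~\ref{lem:path} applies. For the last statement, find one $k$-neighbor by Lemma~\ref{lem:fan} and apply the lemma again with this neighbor as $x$.
\end{proof}

\section{Counting reducible edges}\label{sec:count}

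We now use discharging, as do the proofs in~\cite{V65,SZ01,Z00}. To find one reducible edge it is enough to make all charges nonnegative. To find linearly many, we must also exhibit a positive charge in every large region without reducible edges.

Let $G$ be connected with at least four vertices, cellularly embedded in a surface of Euler genus $g$. For planar graphs $g=0$. Let $b(e)\in\{0,1,2\}$ be the number of sides of the edge $e$ that lie on faces of length at least four. We call $e$ \emph{closed} if $b(e)=0$. If some end of $e$ has degree at least three, then the ends of $e$ have at least $2-b(e)$ common neighbors.

Give each vertex $v$ the charge $d(v)-6$ and each edge $e$ the charge $b(e)/2$. A face $f$ of length $|f|\ge4$ satisfies $|f|/2\le2|f|-6$. By Euler's formula the total charge is therefore at most
\begin{equation}\label{eq:euler}
\sum_v(d(v)-6)+\sum_f(2|f|-6)=6g-12.
\end{equation}

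A vertex is \emph{small} if its degree is at most five, and \emph{positive} if its final charge is positive. It is \emph{clean} if no reducible edge has an end within distance $10$ of it. We call a set of rules for moving charge \emph{successful} if the following holds.
\begin{itemize}
\item Every edge ends with a nonnegative charge, and the final charges of the vertices belong to a finite set that does not depend on $G$.
\item Every clean vertex ends with a nonnegative charge and has a positive vertex within distance four.
\end{itemize}
The next two proofs examine only vertices within distance $10$ of a clean vertex. So Section~\ref{sec:red} applies to all edges that occur in them.

\begin{lemma}\label{lem:seven}
For $k=7$ there is a successful set of rules.
\end{lemma}
\begin{proof}
Call a vertex \emph{deficient} if its degree is less than seven. A \emph{donor} is a $7$-vertex without a neighbor of degree at most three. We apply the following rules in order.
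\begin{enumerate}
\item[R1.] An edge with a deficient end gives its charge to its end of smaller degree, or half to each end if the degrees are equal. An edge between two $7$-vertices gives its charge to a $2$-vertex adjacent to one of its ends, if there is one.
\item[R2.] Every vertex pays $1$ to each $2$-neighbor, $1$ to each $3$-neighbor joined to it by an edge with $b\le1$, and $1/2$ to each $4$-neighbor joined to it by a closed edge.
\item[R3.] A $6$-vertex pays $1/5$ to each $5$-neighbor joined to it by a closed edge.
\item[R4.] A donor pays $1/5$ to each $6$-neighbor. It splits any positive remainder equally among its $5$-neighbors or, if it has none, among its $6$-neighbors. If it has neither, it keeps the remainder.
\end{enumerate}
The first condition for success is clear. We compute the final charges by degree.

\textbf{Degree 7.} Let $y$ be a $7$-vertex and $x$ a neighbor of minimum degree $j$. By (A2), $y$ has at most $j-1$ deficient neighbors. If $j=2$, then $y$ pays exactly $1$.

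Let $j=3$ and let $t$ be another small neighbor. By (A1), $t$ is not adjacent to $x$. By Lemma~\ref{lem:tri} with $s=1$, the vertices $y$ and $t$ have no common neighbor. So $b(yt)=2$, and $y$ pays nothing to $t$. In total it pays at most $1$.

Let $j\ge4$, so that $y$ is a donor. If $y$ has several $4$-neighbors, they are pairwise nonadjacent by (A1). Lemma~\ref{lem:tri} with $s=2$ then shows that none of their edges to $y$ is closed. Hence $y$ pays at most $1/2$ under R2. For $j=4$ it has at least $1/2$ left for at most two other deficient neighbors. For $j=5$ and $j=6$ it has $1$ for at most four and five deficient neighbors, respectively. In all cases $y$ ends nonnegative and pays at least $1/4$ to each $5$-neighbor.

Together with R1 and R3, this shows:
\begin{quote}
$(\dagger)$ A $5$-vertex receives at least $1/4$ for each edge to a $7$-vertex, and at least $1/5$ for each edge to a $6$-vertex.
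\end{quote}

\textbf{Degree at most 4.} By (A1), degree one does not occur, and vertices of degree at most four pay nothing. By R1 and R2, a $3$-vertex receives at least $1$ per edge and a $4$-vertex at least $1/2$ per edge. Both end nonnegative.

A $2$-vertex $x$ has two $7$-neighbors $y,y'$, which pay $1$ each. By (A3), all their other neighbors are $7$-vertices adjacent to no $2$-vertex other than $x$. Thus every edge at $y$ or $y'$ gives its charge to $x$. Since $x$ and $y$ have at most one common neighbor, $x$ lies on a face of length at least four. Four consecutive sides of this face belong to edges at $y$ or $y'$. So $x$ receives at least $2$ more and ends nonnegative.

\textbf{Degree 5.} We show that every $5$-vertex $y$ is positive. If it has no small neighbor, it receives at least $2\cdot\frac14+3\cdot\frac15>1$ by $(\dagger)$.

If $y$ has a $4$-neighbor $x$, then by (A3) its other four neighbors are donors whose deficient neighbors lie in $\{x,y\}$. Each pays at least $1/2$ to $y$, while $y$ pays at most $1/2$.

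It remains to treat the case that $y$ has a $5$-neighbor $x$ and no $4$-neighbor. Then $y$ pays nothing. By (A2), at least three of its other four neighbors have degree seven. If the fourth is a $5$-vertex $t$, then $b(yt)\ge1$ by Lemma~\ref{lem:tri}, and $yt$ gives at least $1/4$ to $y$. Counting $1/4$ per $7$-neighbor, $y$ thus receives at least $3\cdot\frac14+\frac15=\frac{19}{20}$. We need a surplus of more than $1/20$. Apply Lemma~\ref{lem:low} to $xy$. Here $h=1$ and $|Z|=3$, and the low vertices are the small neighbors of $Z$ outside $\{x,y\}$.
\begin{itemize}
\item Suppose there is no low vertex. At least two vertices of $Z$ have degree seven. Each of them has at most four deficient neighbors, among which only $x$ and $y$ can be small. So each pays at least $(1-\frac25)/2=\frac3{10}$ to $y$, and the surplus is at least $1/10$.
\item Suppose there is a low vertex. By part (b), each $z\in Z$ is a $7$-vertex with at most three deficient neighbors. By part (a), at most two vertices of $Z$ have a neighbor of degree at most four. The third pays at least $1/3$ to $y$, and the surplus is at least $1/12$.
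\end{itemize}

\textbf{Degree 6.} Let $y$ be a $6$-vertex and $x$ a neighbor of minimum degree $j$. By (A1), $j\ge3$.

If $j=3$, then $y$ pays at most $1$. At least three of its other neighbors are not adjacent to $x$. By (A3) they are donors whose only deficient neighbor is $y$. Each pays $1$, so $y$ is positive.

If $j=4$, then by Lemma~\ref{lem:tri} no edge from $y$ to another small vertex is closed. So $y$ pays at most $1/2$. Apply Lemma~\ref{lem:low} with $h=1$ and $|Z|=4$. If there is no low vertex, all $7$-vertices in $Z$ are donors, and by (A2) there are at least three. Otherwise all vertices of $Z$ have degree seven by part (b), and at most one has a neighbor of degree at most three by part (a). In both cases $y$ receives at least $3/5$ and is positive.

If $j=5$, then $y$ has at most three deficient neighbors by (A2). Call a $7$-neighbor $z$ \emph{useful} if it is next to a deficient neighbor $v$ in the cyclic order around $y$. A useful neighbor brings at least $1/5$ to $y$. Indeed, if the face between $yz$ and $yv$ has length at least four, this follows from R1. Otherwise $z$ has the two neighbors $y,v$ of degree five or six, and it is a donor by (A2).

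There are always at least two useful neighbors. Suppose that $y$ pays three times, so that it has closed edges to three $5$-vertices. These are not consecutive around $y$, since the middle one would have neighbors of degrees $5,5,6$, contrary to (A2). Hence all three $7$-neighbors are useful. In every case $y$ ends nonnegative.

If $j\ge6$, then $y$ pays nothing. It is positive if it is adjacent to a donor.

\textbf{Finding a positive vertex.} Every donor has a positive vertex within distance two. A $5$-neighbor is positive. A $6$-neighbor is positive or has a $5$-neighbor. A donor with neither keeps at least $1/2$.

It remains to find a donor within distance two of a clean vertex. Let $y$ be a $7$-neighbor of that vertex. If $y$ is not a donor, it has a neighbor $x$ of degree two or three. If $d(x)=2$, then by (A3) every neighbor $z\ne x$ of $y$ that is not adjacent to $x$ is a donor, and there are at least five. If $d(x)=3$, apply Lemma~\ref{lem:low} with $h=2$ and $|Z|=5$. At most one vertex of $Z$ is deficient by (A2), and at most two are adjacent to $x$. By part (a), at most one has a neighbor of degree at most three other than $x$. A remaining vertex of $Z$ is a donor.
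\end{proof}

\begin{lemma}\label{lem:eight}
For $k=8$ there is a successful set of rules.
\end{lemma}
\begin{proof}
There is one rule. A vertex of degree $d\in\{7,8\}$ pays $(d-6)/(d+j-9)$ to each $j$-neighbor with $10-d\le j\le5$. Applying (A2) to a neighbor of minimum degree shows that it ends nonnegative. It is positive if it has no small neighbor. A $6$-vertex keeps the charge $0$.

By (A1), a $2$-vertex receives $2$ per edge and a $3$-vertex receives $1$ per edge. A $4$-vertex with a $6$-neighbor has three $8$-neighbors by (A2) and receives $2$. These three kinds of vertices end with charge $0$. Any other $4$-vertex receives at least $2\cdot\frac23+2\cdot\frac12>2$. A $5$-vertex receives at least $3\cdot\frac12$ if it has a neighbor of degree at most six, by (A2), and at least $5\cdot\frac13$ otherwise. So all other small vertices are positive.

Let $u$ be an $8$-neighbor of a clean vertex. We are done unless $u$ has a small neighbor $x$ of one of the three kinds with charge $0$.

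If $d(x)\in\{2,4\}$, then $x$ has a neighbor $y$ of degree $10-d(x)$. Since $d(y)>d(x)$, some neighbor $z\ne x$ of $y$ is not adjacent to $x$. By (A3), $z$ is an $8$-vertex without small neighbors, and so it is positive.

If $d(x)=3$, apply Lemma~\ref{lem:low} with $y=u$, $h=2$ and $|Z|=6$. The vertices of $Z$ have degree at least seven by Lemma~\ref{lem:path}. At most two are adjacent to $x$. Any other small neighbor of $Z$ is low and has deficiency at least three, so at most two vertices of $Z$ have such a neighbor. A remaining vertex of $Z$ is positive.
\end{proof}

\begin{theorem}\label{thm:many}
There is a constant $C$ with the following property. Let $k\in\{7,8\}$, and let $G$ be a graph of Euler genus $g$ and maximum degree at most $k$. If $G$ has $m$ edges, of which $\rho$ are reducible, then $m\le C(\rho+g)$.
\end{theorem}
\begin{proof}
The numbers $m$, $\rho$ and $g$ are additive over components. In a component with at most three vertices every edge is reducible by (A1). So we may assume the setting of this section and apply Lemma~\ref{lem:seven} or~\ref{lem:eight}.

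Degrees are bounded, so only $O(\rho)$ vertices are not clean. The negative final charges therefore sum to at least $-O(\rho)$. A positive vertex has charge $\Omega(1)$ and is within distance four of $O(1)$ vertices. Hence the total charge is at least $c_1n-c_2\rho$ for constants $c_1,c_2>0$. The claim follows from~\eqref{eq:euler} and $m\le4n$.
\end{proof}

\section{Towards a linear-time algorithm}\label{sec:alg}

Let $R$ be a set of reducible edges of a planar graph $G$ whose windows are pairwise disjoint, and suppose that all edges of $G-R$ are colored. We store $G$ in the encoding of Theorem~\ref{thm:enc}. An edge of $R$ is \emph{pending} while it is uncolored. Every pending edge has a state, and since the edge is reducible, this state has level at most $L$ whatever flips have taken place.

A pending edge $e$ of level $0$ is \emph{completed} in constant time by rewriting its window. Only edges with both ends in $B(e)$ change, and all edges adjacent to them lie in $W(e)$. So the coloring stays proper and no other state changes.

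We work in \emph{phases}. A phase starts with the set $A$ of all pending edges and repeats the following \emph{round}.
\begin{enumerate}
\item If at least half of the edges in $A$ have level $0$, complete them and end the phase. Otherwise remove the edges of level $0$ from $A$.
\item Choose a witnessing pair of colors for each edge in $A$. Keep only the edges with the most frequent pair $\alpha,\beta$, and call Prepare$(\alpha,\beta)$.
\item For each $e\in A$, use Find to determine the linkage induced by the chains of $G$. Choose a set of classes whose flip lowers the level. The \emph{request} of $e$ is to flip the chains of these classes and not to flip the chains of its other classes.
\item Choose a set of chains whose flip meets at least $2^{-\omega}|A|$ requests, and call Flip. Keep only the edges whose request was met.
\end{enumerate}

\begin{lemma}\label{lem:extend}
The phases color all edges of $G$ with $k$ colors in $O(m)$ time.
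\end{lemma}
\begin{proof}
We first implement Step~4. A request concerns at most $\omega$ chains. If every chain is flipped independently with probability $1/2$, the expected number of requests met is at least $2^{-\omega}|A|$. We use the method of conditional expectations. For every leader that occurs in a request we list these requests, in an array that is allocated once and cleared after use. We then decide the chains one at a time, so that the conditional expectation never decreases. A decision takes constant time per request in its list. By Theorem~\ref{thm:enc}, a round thus takes $O(m/\log m+|A|)$ time.

A round that does not end the phase keeps at least a fraction $1/(2^{\omega+1}k^2)$ of $A$, and lowers the level of every edge that it keeps. So a phase has at most $L+1$ rounds and completes a constant fraction of the pending edges. There are therefore $O(\log m)$ rounds in total, and the sizes of $A$ over all rounds sum to $O(|R|)$. The total time is $O(m)$.
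\end{proof}

We can now prove our main result.

\medskip\noindent\textbf{Theorem~\ref{thm:main}.} \emph{\maintext}

\begin{proof}
For $\Delta\ge9$ we use the linear-time algorithm of Cole and Kowalik~\cite{CK08}, which colors planar graphs with $\max\{\Delta,9\}$ colors. Otherwise let $k=\Delta$ if $\Delta\in\{7,8\}$, and $k=\Delta+1$ if $\Delta\le6$. We keep $k$ fixed and proceed recursively on subgraphs.

In every subgraph a constant fraction of the edges is reducible. For $k=\Delta$ this is Theorem~\ref{thm:many} with $g=0$. For $k=\Delta+1$ no vertex has degree $k$, so every edge is reducible by Lemma~\ref{lem:fan}.

Given a subgraph with $m\ge1$ edges, we find its reducible edges in $O(m)$ time. Each window meets $O(1)$ other windows. So a greedy scan yields a set $R$ of at least $\eta m$ reducible edges with disjoint windows, for a constant $\eta>0$. We delete $R$, discard isolated vertices, renumber the others, and color the resulting graph recursively. Then we apply Lemma~\ref{lem:extend}. Each recursive call builds its own encoding and tables. If $m$ is below the constant assumed in Section~\ref{sec:enc}, we traverse the chains directly instead. The running time satisfies $T(m)\le T((1-\eta)m)+O(m)$, so $T(m)=O(m)=O(n)$.
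\end{proof}

\section{Application: Graphs on Surfaces}\label{sec:surf}

On other surfaces a graph with $\Delta\in\{7,8\}$ may need $\Delta+1$ colors. Theorem~\ref{thm:many} shows that this is always caused by a small subgraph. Call a graph of maximum degree $\Delta$ \emph{critical} if its edges cannot be colored with $\Delta$ colors, but can be after the deletion of any one edge.

\begin{corollary}
A critical graph of Euler genus $g$ with $\Delta\in\{7,8\}$ has $O(g)$ edges.
\end{corollary}
\begin{proof}
Let $k=\Delta$. If an edge $e$ were reducible, at most $L$ rounds of flips would make a coloring of $G-e$ extendible to $G$. So $\rho=0$ in Theorem~\ref{thm:many}.
\end{proof}

For an algorithm we need two known results about a fixed surface. An embedding of a graph in the surface, if one exists, can be found in linear time~\cite{M99}. Given an embedded graph of bounded degree, $O(\sqrt n)$ edges whose removal leaves a planar graph can be found in linear time~\cite{DV95}.

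\begin{corollary}
Fix a surface. Given a graph that embeds in it and has $\Delta\in\{7,8\}$, an edge coloring with the minimum number of colors can be computed deterministically in $O(n)$ time.
\end{corollary}
\begin{proof}
To build the encoding, remove $O(\sqrt m)$ edges so that the rest is planar, and divide the rest as before. Make each removed edge a mini graph of its own. Property (D) still holds, and so do Theorem~\ref{thm:enc} and Lemma~\ref{lem:extend}.

Let $g$ be the Euler genus of the surface and let $k=\Delta$. While $m>2Cg$, Theorem~\ref{thm:many} provides at least $m/(2C)$ reducible edges. We run the recursion of Theorem~\ref{thm:main} until at most $2Cg$ edges remain, and test the remaining graph by exhaustive search. If it can be colored with $\Delta$ colors, the recursion extends the coloring to $G$. Otherwise $G$ needs $\Delta+1$ colors. We then run the algorithm again with $k=\Delta+1\le9$, for which every edge is reducible.
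\end{proof}

\end{document}
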